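\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{assumpt}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\Inv}{\mathit{Inv}}

\title{A short proof of diffusion scale tightness\\ for a flexible service system under leaf activity priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
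We consider a many-server system in which customer classes and server pools are linked by a tree of activities, the load is strictly subcritical, and the control is the \emph{Leaf Activity Priority} (LAP) policy. Stolyar proved that the invariant distributions of this system are tight on the diffusion scale and converge to the invariant distribution of the limiting diffusion. We give a short self-contained proof. It consists of one elementary drift lemma, applied to the activities in order of priority, and one computation with characteristic functions. No process-level limit is taken. The same argument gives positive recurrence. It also shows that the stationary queue lengths, and the numbers of idle servers in all pools but one, are tight without any scaling, as Stolyar conjectured.
\end{abstract}

\section{Introduction}

In a flexible service system, such as a call center, several classes of customers share several pools of servers, and the speed of service depends on both the class and the pool. Let the arrival rates and the pool sizes grow in proportion to a parameter $r$, with the load staying a fixed distance below capacity. One would like a control policy that does not use the arrival and service rates, and yet keeps the stationary state within $O(\sqrt r)$ of an equilibrium point. This property is called \emph{diffusion-scale tightness}. It can fail for natural load balancing policies \cite{SY10}.

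Stolyar and Yudovina \cite{SY2012} introduced the Leaf Activity Priority (LAP) policy, and proved that it is stable and gives tightness on the scale $r^{1/2+\epsilon}$ for every $\epsilon>0$. Building on this, Stolyar \cite{St2015} proved diffusion-scale tightness and the resulting interchange of limits. The combined argument studies the process under four scalings: fluid, hydrodynamic, local-fluid and diffusion. Its last stage couples the process with a diffusion, by strong approximation, over time intervals of length of order $\log r$.

\subsection{Main result and contributions}

We prove the theorem of \cite{St2015}, under the same assumptions, by working directly with the generator of the Markov chain. No result of \cite{SY2012} or \cite{St2015} is used. The proof has two parts.

The first part is an induction over the activities. It shows that, in steady state, the occupancies are within $o(r)$ of equilibrium, while the queues and the numbers of idle servers in all pools but one are $O(1)$. Every estimate in it is an application of the same drift lemma to an affine function of the state.

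The second part uses these two crude facts to show that the stationary characteristic function approximately solves a linear first-order equation. Integrating this equation gives the Gaussian limit. Tightness is then a consequence of convergence, so no a priori estimate on the scale $\sqrt r$, or $r^{1/2+\epsilon}$, is needed.

The only outside tools are the Foster--Lyapunov criterion, L\'evy's continuity theorem, and the explicit solution of a linear stochastic differential equation. The $O(1)$ bound is stronger than the corresponding statement in \cite{St2015}. It was conjectured there, in the remark following the main theorem.

\subsection{Brief literature review}

The closest works are \cite{SY2012,St2015}, and we know of no other proof of the theorem. Induction on activity priorities comes from these papers. In particular, Steps 2--4 in the proof of Lemma~\ref{lem-main} follow the order of the fluid-model argument in \cite{SY2012}: bound the occupancy from below, drain the queue, and bound the occupancy from above. The stability of the limiting drift matrix was also first shown there. In the Halfin--Whitt regime, Lyapunov functions have been constructed for the N-system \cite{StN} and for some special classes of tree networks \cite{HAP}.

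The other ingredients also have precedents. LAP resembles the tree priority policy for dynamic matching \cite{KAG}, which is analyzed in \cite{KQYY} by means of alternating sums of queue lengths over subtrees. We use such sums as well. The additional difficulty here is that servers become available at state-dependent rates, which are affected by lower-priority customers. Obtaining steady-state collapse from drift conditions is the method of \cite{ES}. Proving a sequence of drift bounds, each valid outside a set already known to be unlikely, is known as iterative state space collapse \cite{LGY,VCM}. Deriving an approximate differential equation for a characteristic function is the Stein--Tikhomirov method \cite{Tikh}. For related uses of the stationary equation in queueing, see \cite{BD,BDM,HLM,JZM}.

\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} describes the model and Section~\ref{sec-result} states the theorem. The proof occupies Section~\ref{sec-proof}, and Section~\ref{sec-discussion} comments on it.

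\section{Model}
\label{sec-model}

The model and the three assumptions below are those of \cite{SY2012,St2015}.

\subsection{The model; Static Planning Problem}

Let $\CI=\{1,\dots,I\}$ be the set of customer classes and $\CJ=\{1,\dots,J\}$ the set of server pools, regarded as disjoint sets. The parameter $r$ tends to infinity along a sequence. In system $r$, class $i$ has Poisson arrivals of rate $\lambda_i r$, and pool $j$ has $N_j=\lfloor\beta_j r\rfloor$ servers, where $\lambda_i,\beta_j>0$. Service of a class $i$ customer in pool $j$ takes an exponential time of rate $\mu_{ij}$, with $\mu_{ij}=0$ if such service is impossible. All interarrival and service times are independent. There is no preemption and no abandonment.

The static planning problem is to minimize $\rho$ over nonnegative flows $\lambda^\circ_{ij}$, on the pairs with $\mu_{ij}>0$, subject to
\[
\sum_j\lambda^\circ_{ij}=\lambda_i\quad(i\in\CI),\qquad
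\sum_i\frac{\lambda^\circ_{ij}}{\beta_j\mu_{ij}}\le\rho\quad(j\in\CJ).
\]

\begin{assumpt}[Complete resource pooling]\label{a1}
The optimal solution is unique, and its support $\CE=\{(ij):\lambda^\circ_{ij}>0\}$ is a tree on the vertex set $\CI\cup\CJ$.
\end{assumpt}

\begin{assumpt}[Strictly subcritical load]\label{a2}
The optimal value satisfies $\rho<1$.
\end{assumpt}

The edges of $\CE$ are called \emph{activities}. Service takes place only along activities, and sums over $i$ or $j$ of doubly indexed quantities are restricted accordingly.

\subsection{Leaf activity priority (LAP) policy}
\label{sec-lap}

The activities are ranked by taking the tree apart. At each step we delete an edge that has a leaf of the remaining tree as an endpoint. Edges deleted earlier have higher priority, and we write $(ij)<(i'j')$ if $(ij)$ is deleted before $(i'j')$. The labels are chosen so that the last edge is $(IJ)$. The rankings in \cite{SY2012,St2015} are of this form, with the deletions made class by class. We allow any ranking of this form.

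Under LAP, an arriving customer uses its highest-priority activity whose pool has an idle server, and joins the queue of its class if there is none. A server that completes a service uses its highest-priority activity whose class has a waiting customer, and idles if there is none.

Let $\Psi^r_{ij}$ be the number of class $i$ customers in service in pool $j$, and $Q^r_i$ the number of class $i$ customers waiting. Then $(\Psi^r,Q^r)$ is a continuous-time Markov chain. Once all $N_j\ge1$, every state leads to the empty state. We therefore restrict the chain to the states reachable from the empty state, which makes it irreducible. In these states, a nonempty queue is never adjacent to a pool with an idle server.

\subsection{Basic notation}

Root the tree at pool $J$, and let $\CV$ be the set of all other vertices. For $v\in\CV$, let $p(v)$ be the parent of $v$. We write $u\to v$ if $p(u)=v$. \emph{We identify $v\in\CV$ with the activity joining $v$ to $p(v)$.} Thus $\mu_v$ and $\Psi^r_v$ refer to that activity, and $u<v$ means that activity $u$ has higher priority than activity $v$.

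During the deletion procedure the remaining tree always contains $J$. So each deleted edge joins a current leaf $v\ne J$ to its parent (for the last edge, $v=I$). Consequently,
\begin{equation}\label{eq-order}
u\to v,\ v\in\CV\quad\Longrightarrow\quad u<v .
\end{equation}
Let $\CD(v)$ consist of $v$ and all its descendants. For a family $(y_w,\ w\in\CV)$, define the alternating sum
\[
y^{[v]}=\sum_{w\in\CD(v)}(-1)^{d(v,w)}y_w ,
\]
where $d$ is the distance in the tree. All terms cancel but one in the following identity:
\begin{equation}\label{eq-telescope}
\text{if}\quad y_w=\eta_w+\sum_{u\to w}\eta_u\ \text{ for all } w\in\CV,\quad\text{then}\quad y^{[v]}=\eta_v .
\end{equation}

We write $|\cdot|$ for the Euclidean norm, $a\wedge b=\min(a,b)$, $a^+=\max(a,0)$, and $\ii=\sqrt{-1}$. The stationary distribution of a process $\xi(\cdot)$ is denoted $\Inv[\xi]$. The letter $C$ stands for finite constants that depend neither on $r$ nor on the state, and may change from line to line.

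\subsection{LAP equilibrium point}

The equilibrium point has empty queues and occupancies $\psi^*_{ij}=\lambda_{ij}/\mu_{ij}$, where the flows $\lambda_{ij}$ are assigned greedily in order of priority:
\begin{equation}\label{eq-greedy}
\lambda_{ij}=\min\Big\{\lambda_i-\sum_{(ij')<(ij)}\lambda_{ij'},\ \
\mu_{ij}\Big(\beta_j-\sum_{(i'j)<(ij)}\frac{\lambda_{i'j}}{\mu_{i'j}}\Big)\Big\}.
\end{equation}

\begin{assumpt}\label{a3}
Let $P$ be the set of $\psi\in\BR_+^{\CE}$ with $\sum_j\mu_{ij}\psi_{ij}=\lambda_i$ for all $i$ and $\sum_i\psi_{ij}\le\beta_j$ for all $j$. Every point of $P$ has all its coordinates positive.
\end{assumpt}

The three assumptions enter the proof only through the tree structure and the relations
\begin{equation}\label{eq-equil}
\psi^*_{ij}>0,\qquad \sum_j\mu_{ij}\psi^*_{ij}=\lambda_i,\qquad
\sum_i\psi^*_{ij}=\beta_j\ \ (j\ne J),\qquad \sum_i\psi^*_{iJ}<\beta_J .
\end{equation}
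These are noted in \cite{SY2012,St2015}, and can be checked as follows. Let $\psi\in P$ minimize $\sum_i\psi_{iJ}$. It is positive by Assumption~\ref{a3}, and leaves spare capacity in pool $J$ by Assumption~\ref{a2}. If a pool $j\ne J$ had spare capacity, we could alternately raise and lower the coordinates along the path from $j$ to $J$, staying in $P$ and reducing the load of $J$. So $\psi$ satisfies \eqref{eq-equil}. Now substitute the flows $\mu_{ij}\psi_{ij}$ into the right side of \eqref{eq-greedy}, for an activity $v$. By \eqref{eq-order}, the term belonging to the endpoint $v$ equals $\mu_v\psi_v$, and the other term is at least as large. Hence $\psi=\psi^*$.

\section{Main result}
\label{sec-result}

Put $Z^r_j=\sum_i(\Psi^r_{ij}-\psi^*_{ij}r)$. For $\xi\in\BR^{\CI}$, let $\eta=L'\xi\in\BR^{\CE}$ be the solution of
\[
\sum_j\eta_{ij}=\xi_i\quad(i\in\CI),\qquad \sum_i\eta_{ij}=0\quad(j\ne J).
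\]
By \eqref{eq-telescope}, it is given by
\begin{equation}\label{eq-Lprime}
(L'\xi)_v=\xi^{[v]},\qquad\text{where }\xi_j:=0\text{ for pools } j .
\end{equation}
The map $L'$ is injective. On its range, consider the diffusion
\begin{equation}\label{eq-sde}
d\breve\Psi(t)=L'\,d\Big(\sqrt{\lambda_i}\,B^{(a)}_i(t)-\sum_j\sqrt{\mu_{ij}\psi^*_{ij}}\,B^{(s)}_{ij}(t)\Big)_{i\in\CI}
-L'\Big(\sum_j\mu_{ij}\breve\Psi_{ij}(t)\Big)_{i\in\CI}dt,
\end{equation}
where the $B^{(a)}_i$ and $B^{(s)}_{ij}$ are independent standard Brownian motions.

\begin{thm}\label{thm-main}
Let Assumptions \ref{a1}--\ref{a3} hold. Under LAP, the chain $(\Psi^r,Q^r)$ is positive recurrent for all large $r$, and the following hold as $r\to\infty$.
\begin{itemize}
\item[(i)] The distributions $\Inv[r^{-1/2}(\Psi^r-\psi^*r,\,Q^r)]$ are tight.
\item[(ii)] $\Inv[r^{-1/2}(\Psi^r-\psi^*r)]$ converges weakly to the unique invariant distribution $\Inv[\breve\Psi]$ of \eqref{eq-sde}.
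\item[(iii)] The unscaled distributions $\Inv[(Q^r,(Z^r_j,\ j\ne J))]$ are tight. In particular, for every $\nu>0$, the distributions $\Inv[r^{-\nu}(Q^r,(Z^r_j,\ j\ne J))]$ converge weakly to the point mass at $0$.
\end{itemize}
\end{thm}

\begin{rem}
Statements (i), (ii) and the second sentence of (iii) form the main theorem of \cite{St2015}. Positive recurrence is due to \cite{SY2012}. The first sentence of (iii) is the conjecture mentioned in the Introduction.
\end{rem}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We drop the superscript $r$. Functions and sets of states are understood to be indexed by $r$, and statements about them are made for all sufficiently large $r$. The generator of the chain is denoted $\CG$. The total jump rate is at most $Cr$ in every state.

Let $S_i=Q_i$ for a class $i$, and let $S_j=N_j-\sum_i\Psi_{ij}$ be the number of idle servers in pool $j$. For $v\in\CV$, put
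\begin{equation}\label{eq-X}
\Phi_v=\Psi_v-\psi^*_vr,\qquad X_v=S_v+\Phi_v+\sum_{u\to v}\Phi_u .
\end{equation}
For a class $i$, $X_i$ is the centered number of class $i$ customers in the system. For a pool $j\ne J$, $X_j$ is the constant $N_j-\beta_jr\in(-1,0]$. By \eqref{eq-equil},
\begin{equation}\label{eq-GX}
\CG X_i=-\mu_i\Phi_i-\sum_{u\to i}\mu_u\Phi_u\quad(i\in\CI),\qquad \CG X_j=0\quad(j\in\CJ,\ j\ne J),
\end{equation}
and by \eqref{eq-telescope},
\begin{equation}\label{eq-PhiXS}
\Phi_v=X^{[v]}-S^{[v]} .
\end{equation}

We will use the Foster--Lyapunov criterion in the following standard form; see \cite[Section 4]{MT} and \cite{GZ}.

\begin{prop}\label{prop-foster}
Let $\CG$ be the generator of an irreducible countable Markov chain with bounded total jump rate and finitely many possible jumps from each state. Suppose that $\CG V\le b-g$ for some functions $V,g\ge0$ and a constant $b$. If the set $\{g<b+1\}$ is finite, then the chain is positive recurrent. If the chain is positive recurrent, then $\BE g\le b$ in steady state.
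\end{prop}

The next definition lets us combine Lyapunov functions without keeping track of their weights.

\begin{defn}
A function $g\ge0$ is \emph{drift-bounded} if there are a function $V\ge0$ and a constant $C$, the latter independent of $r$, such that $\CG V\le C-g$. A set $\CR$ of states is \emph{rare} if $r1_{\CR}$ is drift-bounded. We write $y\lesssim y'$ if the set $\{y-y'>\delta r\}$ is rare for every fixed $\delta>0$. We write $y\approx y'$ if $y\lesssim y'$ and $y'\lesssim y$. Finally, ``$y\lesssim y'$ on $\Omega$'' means that $(y-y')1_\Omega\lesssim0$.
\end{defn}

The following rules are immediate, and will be used without comment.
\begin{itemize}
\item Constants are drift-bounded. So are finite sums and positive multiples of drift-bounded functions, and nonnegative functions dominated by a drift-bounded function.
\item If $V,g\ge0$, $\CG V\le g'-g$, and $g'$ is drift-bounded, then $g$ is drift-bounded. (Add the Lyapunov function of $g'$ to $V$.)
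\item Subsets and finite unions of rare sets are rare. Hence $\lesssim$ is transitive, and is preserved by addition and by multiplication by nonnegative constants. Also, $y\le y'+C$ implies $y\lesssim y'$.
\item If $y^+\wedge r$ is drift-bounded, then $y\lesssim0$, because $(\delta\wedge1)\,r1_{\{y>\delta r\}}\le y^+\wedge r$.
\end{itemize}

\begin{lem}\label{lem-drift}
Let $y$ be a function that changes by at most $C$ at each jump of the chain.
\begin{itemize}
\item[(a)] Let $c>0$, and let $z\ge0$ be such that $z\wedge r$ is drift-bounded. Suppose that, outside a rare set, $y>z$ implies $\CG y\le-cr$. Then $y^+\wedge r$ is drift-bounded.
\item[(b)] Suppose that for every $\delta>0$ there is $c>0$ such that, outside a rare set, $y>\delta r$ implies $\CG y\le-cr$. Then $y\lesssim0$. This applies in particular if $\CG y\lesssim-my$ for a constant $m>0$.
\end{itemize}
\end{lem}

\begin{proof}
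(a) Let $h(s)=r^{-1}\int_0^{s^+}(t\wedge r)\,dt$. Then $h\ge0$, and $h'(s)=(s^+\wedge r)/r$ is Lipschitz with constant $1/r$. Since the jumps of $y$ are bounded and occur at rate at most $Cr$, Taylor's formula gives
\[
\CG h(y)\le(y^+\wedge r)\,\frac{\CG y}{r}+C,\qquad \frac{|\CG y|}{r}\le C .
\]
Let $\CR$ be the rare set. In every state, either $\CG y\le-cr$, or else $y^+\wedge r\le z\wedge r+r1_{\CR}$. In both cases
\[
\CG h(y)\le-c\,(y^+\wedge r)+(C+c)\,(z\wedge r+r1_{\CR})+C .
\]
The last two terms are drift-bounded, so $y^+\wedge r$ is drift-bounded.

(b) Apply (a) to $y-\delta r$, with $z=0$. It shows that $\{y>2\delta r\}$ is rare. For the last claim, take $c=m\delta/2$ and the rare set $\{\CG y+my>cr\}$.
\end{proof}

The priority rule is used only in the next lemma. For $v\in\CV$, let
\[
\CH_v=\{u\in\CV:\ p(u)=p(v),\ u\le v\},\qquad T_v=\sum_{u\in\CH_v}\Phi_u .
\]
By \eqref{eq-order}, $\CH_v$ is the set of all activities at the vertex $p(v)$ whose priority is at least that of $v$.

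\begin{lem}\label{lem-priority}
For each $v\in\CV$ there are constants $c>0$ and $m\in(0,\mu_v]$ such that, whenever $S_v>0$,
\[
\CG T_v\ge cr-m\Phi_v-C\Big(1+\sum_{u<v}|\Phi_u|\Big).
\]
\end{lem}

\begin{proof}
Write $p=p(v)$. Since $S_v>0$, we have $S_p=0$.

Suppose first that $v$ is a class. Then pool $p$ is full, and each server that completes a service there starts a new one along an activity in $\CH_v$. So $T_v$ increases by one when a service in pool $p$ ends on an activity outside $\CH_v$, and no other event changes it. With $m=\min_u\mu_u$, this gives
\[
\CG T_v\ge m\Big(N_p-\sum_{u\in\CH_v}\Psi_u\Big)\ge m(\gamma r-T_v-1),
\qquad \gamma=\beta_p-\sum_{u\in\CH_v}\psi^*_u .
\]
By \eqref{eq-equil}, $\gamma\ge\psi^*_p>0$ if $p\ne J$, and $\gamma\ge\beta_J-\sum_i\psi^*_{iJ}>0$ if $p=J$. Take $c=m\gamma$.

Suppose now that $v$ is a pool. Then class $p$ has no queue, and each class $p$ arrival enters service along an activity in $\CH_v$. By \eqref{eq-equil},
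\[
\CG T_v=\lambda_pr-\sum_{u\in\CH_v}\mu_u\Psi_u\ge\mu_p\psi^*_p\,r-\sum_{u\in\CH_v}\mu_u\Phi_u .
\]
Take $c=\mu_p\psi^*_p$ and $m=\mu_v$.
\end{proof}

\begin{lem}\label{lem-main}
For every $v\in\CV$, the function $S_v\wedge r$ is drift-bounded and $\Phi_v\approx0$.
\end{lem}

\begin{proof}
We use induction in order of priority. Fix $v$ and assume the claim for all $u<v$; for the first activity this assumes nothing. Let $z=\sum_{u<v}S_u$, so that $z\wedge r$ is drift-bounded. By \eqref{eq-order}, \eqref{eq-X} and \eqref{eq-GX},
\[
X_v\approx\Phi_v+S_v,\qquad T_v\approx\Phi_v,\qquad \CG X_u\approx0\quad(u<v).
\]
If $v$ is a class, then $\CG X_v\approx-\mu_v\Phi_v$. If $v$ is a pool, then $X_v\approx0$ and $\CG X_v=0$. In both cases Lemma~\ref{lem-priority} gives
\begin{equation}\label{eq-GT}
\CG T_v\gtrsim cr-m\Phi_v\quad\text{on }\{S_v>0\}.
\end{equation}
Below, Lemma~\ref{lem-drift} is applied only to affine functions of $(\Psi,Q)$ whose linear parts do not depend on $r$. These have bounded jumps.

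\medskip\noindent\emph{Step 1: $X_v\gtrsim0$.}
For a pool this is already known. For a class, $\Phi_v\approx X_v-S_v\le X_v$, so
\[
\CG(-X_v)\approx\mu_v\Phi_v\lesssim-\mu_v(-X_v).
\]
Apply Lemma~\ref{lem-drift}(b) to $-X_v$.

\medskip\noindent\emph{Step 2: $\Phi_v\gtrsim0$.}
Let $y=-T_v$, so that $y\approx-\Phi_v$. By Step 1 and \eqref{eq-GT},
\[
y\approx S_v-X_v\lesssim S_v,\qquad\text{and}\qquad \CG y\lesssim-cr-my\ \text{ on }\{S_v>0\}.
\]
Fix $\delta>0$. Outside a rare set, $y>\delta r$ forces $S_v>0$ by the first relation, and then $\CG y\le-cr/2$ by the second. Lemma~\ref{lem-drift}(b) gives $y\lesssim0$.

\medskip\noindent\emph{Step 3: $S_v\wedge r$ is drift-bounded.}
Using \eqref{eq-PhiXS}, define
\[
W=\sum_{u\in\CH_v}S^{[u]}=\sum_{u\in\CH_v}X^{[u]}-T_v .
\]
The subtrees $\CD(u)$, $u\in\CH_v$, are disjoint, and every vertex $w\ne v$ in them satisfies $w<v$. So the first expression for $W$ shows that $|W-S_v|\le z$, and the second shows that $\CG W\approx\CG X_v-\CG T_v$. By \eqref{eq-GT},
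\[
\CG W\lesssim-cr+(\CG X_v+m\Phi_v)\quad\text{on }\{S_v>0\}.
\]
We claim that $\CG X_v+m\Phi_v\lesssim0$. For a class, it is $\approx-(\mu_v-m)\Phi_v$, and the claim follows from Step 2 and $m\le\mu_v$. For a pool, it equals $m\Phi_v\approx-mS_v\le0$.

Now $W>z$ implies $S_v>0$, and therefore implies $\CG W\le-cr/2$ outside a rare set. By Lemma~\ref{lem-drift}(a), $W^+\wedge r$ is drift-bounded. So is $S_v\wedge r$, since it is at most $W^+\wedge r+z\wedge r$.

\medskip\noindent\emph{Step 4: $\Phi_v\approx0$.}
By Step 3, $S_v\approx0$, and so $\Phi_v\approx X_v$. For a pool, we are done. For a class, we now have $\CG X_v\approx-\mu_vX_v$, and Lemma~\ref{lem-drift}(b) gives $X_v\lesssim0$. Together with Step 1, this gives $\Phi_v\approx X_v\approx0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm-main}]
Let $\Sigma=\sum_{v\in\CV}S_v$. By Lemma~\ref{lem-main}, $\CG V\le C-\Sigma\wedge r$ for some $V\ge0$. When $r\ge C+1$, the set $\{\Sigma\wedge r<C+1\}$ is finite. So the chain is positive recurrent, by Proposition~\ref{prop-foster}.

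From now on the chain is in steady state. Proposition~\ref{prop-foster} and Lemma~\ref{lem-main} give $\BE[\Sigma\wedge r]\le C$, and $\BP(|\Phi_v|>\delta r)=O(1/r)$ for each $v$ and each $\delta>0$. Since $|\Phi|\le Cr$ in every state, we obtain
\begin{equation}\label{eq-two}
\BE[\Sigma\wedge r]\le C,\qquad \epsilon_r:=r^{-1/2}+r^{-1}\BE|\Phi|\to0 .
\end{equation}
In particular, $\BP(\Sigma>k)\le C/k$ for $0<k\le r$. As $Q_i=S_i$ and $|Z_j|\le S_j+1$ for $j\ne J$, this proves (iii).

Next we compute the invariant distribution of the diffusion. Let $(M\eta)_i=\sum_j\mu_{ij}\eta_{ij}$ and $A=ML'$. By \eqref{eq-Lprime}, $(A\xi)_i$ equals $\mu_i\xi_i$ plus a linear combination of the coordinates $\xi_w$ at proper descendants $w$ of $i$. So $A$ is triangular in the priority order, with positive diagonal, and $e^{-At}$ decays exponentially. Writing $\breve\Psi=L'\breve X$ turns \eqref{eq-sde} into $d\breve X=-A\breve X\,dt+d\bar B$. By \eqref{eq-equil}, the coordinates $\bar B_i$ are independent Brownian motions with variances $2\lambda_it$. The solution is
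\[
\breve X(t)=e^{-At}\breve X(0)+\int_0^te^{-A(t-s)}\,d\bar B(s).
\]
Hence $\breve X$ has a unique invariant distribution, with characteristic function
\[
\chi(\theta)=\exp\Big(-\int_0^\infty q(\theta_t)\,dt\Big),\qquad\text{where}\quad
q(\theta)=\sum_i\lambda_i\theta_i^2,\quad \theta_t=e^{-A^{\top}t}\theta .
\]

Let $\hat X=r^{-1/2}(X_i,\ i\in\CI)$. By \eqref{eq-Lprime} and \eqref{eq-PhiXS},
\begin{equation}\label{eq-collapse}
|r^{-1/2}\Phi-L'\hat X|\le C(1+\Sigma)\,r^{-1/2}.
\end{equation}
In view of the tightness of $\Sigma$, both (i) and (ii) will follow once $\hat X$ is shown to converge in distribution to $\Inv[\breve X]$. By L\'evy's continuity theorem, it is enough to prove that $\BE e^{\ii\theta\cdot\hat X}\to\chi(\theta)$ for each $\theta\in\BR^{\CI}$.

Fix $\theta$, and let $\zeta$ range over the bounded set $\{\theta_t:t\ge0\}$. Constants may now depend on $\theta$. Put $f=e^{\ii\zeta\cdot\hat X}$. Each jump of the chain changes just one $X_i$, which goes up by one at rate $\lambda_ir$ and down by one at rate $\lambda_ir+(M\Phi)_i$. Therefore $|\CG f|\le C|\zeta|\sqrt r$, and
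\begin{align*}
\CG f&=f\sum_i\Big[2\lambda_ir\big(\cos(\zeta_i/\sqrt r)-1\big)+(M\Phi)_i\big(e^{-\ii\zeta_i/\sqrt r}-1\big)\Big]\\
&=-f\,\big[q(\zeta)+\ii\,\zeta\cdot A\hat X\big]+O\Big(|\zeta|\Big[\frac{1+\Sigma}{\sqrt r}+\frac{|\Phi|}{r}\Big]\Big).
\end{align*}
The second line follows from Taylor's formula and \eqref{eq-collapse}.

For any $\zeta\in\BR^{\CI}$, define $\chi_r(\zeta)=\BE[e^{\ii\zeta\cdot\hat X}1_{\{\Sigma\le r\}}]$. This is a finite sum, so it is smooth, with $\nabla\chi_r(\zeta)=\ii\,\BE[\hat Xe^{\ii\zeta\cdot\hat X}1_{\{\Sigma\le r\}}]$. Since $f$ and the jump rates are bounded, $\BE\,\CG f=0$. The event $\{\Sigma>r\}$ has probability at most $C/r$, so it contributes at most $C|\zeta|r^{-1/2}$ to this expectation. On its complement we use the expansion of $\CG f$ and \eqref{eq-two}. The result, for $\zeta\in\{\theta_t:t\ge0\}$, is
\[
\big|q(\zeta)\chi_r(\zeta)+\zeta\cdot A\nabla\chi_r(\zeta)\big|\le C|\zeta|\,\epsilon_r .
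\]
As $d\theta_t/dt=-A^{\top}\theta_t$ and $q\ge0$, it follows that
\[
\Big|\frac{d}{dt}\Big[\chi_r(\theta_t)\exp\Big(-\int_0^tq(\theta_s)\,ds\Big)\Big]\Big|\le C|\theta_t|\,\epsilon_r .
\]
We integrate over $t\in[0,\infty)$, recalling that $\theta_t\to0$ exponentially fast, and obtain
\[
|\chi_r(0)\chi(\theta)-\chi_r(\theta)|\le C\epsilon_r\to0 .
\]
Finally, $|\chi_r(0)-1|$ and $|\chi_r(\theta)-\BE e^{\ii\theta\cdot\hat X}|$ are both at most $\BP(\Sigma>r)\le C/r$. Thus $\BE e^{\ii\theta\cdot\hat X}\to\chi(\theta)$, and the theorem is proved.
\end{proof}

\section{Discussion}
\label{sec-discussion}

Lemma~\ref{lem-main} reads like a stability argument for a fluid model, but each relation $\lesssim$ in it abbreviates generator inequalities for the chain itself. Unwinding the induction produces a single Lyapunov function for the whole system. It is a finite positive combination of terms $h(y)$, with $y$ affine in the state and $h$ as in Lemma~\ref{lem-drift}.

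The shape of $h$ is what removes the intermediate scales. Because $h$ is linear beyond $r$, the drift of $h(y)$ is at most $Cr$ even when the queues are very long. An exceptional set of probability $O(1/r)$ therefore costs only $O(1)$. Because $h(y)=y^2/(2r)$ on $[0,r]$, a drift of $-cr$ for $y$ yields an $O(1)$ bound on $y^+\wedge r$, and hence new exceptional sets of probability $O(1/r)$. So nothing is lost in passing from one activity to the next.

The last part of the proof uses the policy only through the two bounds in \eqref{eq-two}. It applies to any other Markov policy on the same tree that is stable and satisfies them.

Strict subcriticality is used in Lemma~\ref{lem-priority}, for the lowest-priority activity, where the constant $c$ is proportional to the spare capacity of pool $J$. In the Halfin--Whitt regime this constant vanishes as $r\to\infty$. The argument as given does not cover that regime.

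\end{document}
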